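\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\II}{\mathbb I}

\begin{document}
\title[Perfect matching]{On a perfect matching in a two-round random bipartite digraph: a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a bipartite vertex set with $n$ vertices on either side, every vertex picks a random partner from the other side. Then every vertex that was picked at most $m$ times picks once more. With the help of a numerical minimization in four variables, Karo\'nski, Overman and Pittel showed that for $m\ge 1$ the resulting graph is connected and has a perfect matching with probability $1-O(n^{-c_m+o(1)})$, where $c_m<1$. We give a short proof that needs no computer. It bounds the failure probability by $O(1/n)$, and for the perfect matching this order is exact.
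\end{abstract}

\keywords{random bipartite graphs, perfect matchings, Hall's theorem, negative correlation}
\subjclass[2010]{05C70, 05C80, 60C05}
\maketitle

\section{Introduction and main result}

Let $V_1$ be a set of $n$ \emph{rows} and $V_2$ a set of $n$ \emph{columns}. If every vertex chooses $d$ vertices of the other side, uniformly and independently, and each choice is regarded as an undirected edge, we get the random graph $B_n(d)$. Walkup \cite{Wal} showed that the probability of a perfect matching tends to $0$ for $d=1$ and to $1$ for $d=2$.

The graph $B_{n,m}$ lies between these two. Every vertex $v$ draws a \emph{first choice} $f(v)$ and a \emph{second choice} $g(v)$ from the other side, all $4n$ draws being uniform and independent. Call $v$ \emph{popular} if $|f^{-1}(v)|>m$. The edges of $B_{n,m}$ are the pairs $\{v,f(v)\}$ for all $v$, and the pairs $\{v,g(v)\}$ for those $v$ that are not popular. With the same $f$ and $g$ used for every $m$, we have
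\begin{equation}\label{mono}
B_n(1)\subseteq B_{n,0}\subseteq B_{n,1}\subseteq\dots\subseteq B_{n,\infty}=B_n(2).
\end{equation}

The model goes back to Karo\'nski and Pittel \cite{KarPit}, who claimed a perfect matching already for $m=0$. After Anastos and Frieze found a gap in that argument, Karo\'nski, Overman and Pittel \cite{KOP} returned to the problem. Their main result \cite[Theorem 1.1]{KOP} states that for $m\ge1$ the graph $B_{n,m}$ has a perfect matching, and is connected, with probability $1-O(n^{-c_m+o(1)})$. Here the $c_m<1$ are explicit constants, and $c_1\approx0.514$. (A separate theorem in \cite{KOP} concerns $m=0$, a case we do not consider.) The proof treats small Hall obstacles by special estimates. For the larger ones it arrives at a minimum over four auxiliary variables, whose negativity is checked numerically in Matlab. We know of no other proof. We prove the theorem by hand, in the following stronger form.

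\begin{theorem}\label{main}
Uniformly over $1\le m\le\infty$,
\begin{align}
\tag{\bf 1} \PP\bigl(B_{n,m}\text{ has a perfect matching}\bigr)&=1-O(1/n),\\
\tag{\bf 2} \PP\bigl(B_{n,m}\text{ is connected}\bigr)&=1-O(1/n).
\end{align}
\end{theorem}

As in \cite{KOP}, we bound the expected number of minimal Hall obstacles $(K,L)$, using the fact that each vertex of $L$ has two neighbors in $K$. The difference is that we ask for these two neighbors only in the larger graph $B_n(2)$. Popularity in $L$ then plays no role, and the choices made inside and outside the obstacle can be treated independently. Elsewhere popularity matters only as an excuse for a second choice that would destroy the obstacle, and one inequality for balls and boxes bounds the probability of all the excuses. The outcome is a single estimate for obstacles of every size, whose exponent is an elementary function of one variable.

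The Poisson bound in Section \ref{inside} is a one-variable form of the Chernoff-type bound used in \cite{KOP}, and the short deduction of {\bf (2)} from {\bf (1)} is taken from that paper. In Section \ref{sharp} we check that the error term in {\bf (1)} cannot be improved.

\section{Proof of Theorem \ref{main}.}

By \eqref{mono} we may take $m=1$. So a vertex is popular when it is the first choice of at least two vertices. Put
\[
p(x):=\PP\bigl(\text{Poisson}(x)\ge2\bigr)=1-(1+x)e^{-x},
\]
and note that $0\le p'(x)=xe^{-x}\le 1/e$ for $x\ge0$. Suppose that $N$ balls are thrown independently, and that each ball lands in each of $s$ given boxes with probability $\theta<1$. Then
\begin{equation}\label{boxes}
\PP(\text{each of the $s$ boxes gets at least two balls})\le p\Bigl(\frac{N\theta}{1-\theta}\Bigr)^{s}.
\end{equation}
{\it Explanation.\/} This is the classical negative correlation of occupancy numbers, see \cite{Mal,DubRan}. Given that the last box gets $r$ balls, the other $N-r$ balls are independent, with a law that does not depend on $r$. So the conditional probability that the other $s-1$ boxes get at least two balls each is non-increasing in $r$, and conditioning on $r\ge2$ cannot raise the probability of this event. By induction, the left side of \eqref{boxes} is at most $\PP(\text{Bin}(N,\theta)\ge2)^s$. Finally, $e^{-\theta/(1-\theta)}\le1-\theta$, so a Bernoulli$(\theta)$ variable is stochastically dominated by a Poisson$(\theta/(1-\theta))$ variable.

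\medskip
{\bf Part 1.\/} Suppose that $B_{n,1}$ has no perfect matching. By Hall's theorem, some subset of one side has fewer neighbors than elements. Let $K$ be a smallest such set, over both sides, let $L$ be its neighborhood, and put $k=|K|$. Since no vertex is isolated, $k\ge2$. Say $K\subseteq V_1$, and write $\bar K=V_1\setminus K$, $\bar L=V_2\setminus L$. Then
\begin{enumerate}
\item[(i)] $|L|=k-1$, and no edge joins $K$ to $\bar L$;
\item[(ii)] each column of $L$ has at least two neighbors in $K$.
\end{enumerate}
Indeed, if $|L|<k-1$ we could delete any row from $K$, and if a column of $L$ had only one neighbor in $K$ we could delete that neighbor. Further, the $n-k+1$ columns of $\bar L$ have at most $n-k$ neighbors, so $k\le n-k+1$ by minimality.

For $2\le k\le (n+1)/2$, let $E_{nk}$ be the expected number of pairs $(K,L)$ with $K\subseteq V_1$, $|K|=k$, that satisfy (i) and (ii). By the symmetry between rows and columns, it suffices to show that $\sum_kE_{nk}=O(1/n)$.

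Fix $K$ and $L$ of sizes $k$ and $k-1$, and put $t=k/n$. For $u\in L$, let $X_u$ be the number of times $u$ occurs among the $2k$ choices $f(v),g(v)$, $v\in K$. Conditions (i) and (ii) imply the following two events.

\smallskip
$A$: $f(\bar L)\subseteq\bar K$, and every $w\in\bar L$ with $g(w)\in K$ is the first choice of at least two rows of $\bar K$.

\smallskip
$B$: $f(K)\subseteq L$, every $v\in K$ with $g(v)\in\bar L$ is the first choice of at least two columns of $L$, and
\[
X_u+\II\{f(u)\in K\}+\II\{g(u)\in K\}\ge2\qquad\text{for all }u\in L.
\]

The event $A$ is determined by the choices made by $\bar K\cup\bar L$, and $B$ by those made by $K\cup L$. Hence they are independent, and
\begin{equation}\label{first}
E_{nk}\le\binom nk\binom n{k-1}\PP(A)\,\PP(B).
\end{equation}
All implied constants below are absolute.

\subsection{Choices outside the obstacle.}
Apply \eqref{boxes} to the first choices of the rows of $\bar K$, with $N=n-k$ and $\theta=1/n$. It shows that $s$ given columns each receive at least two of these choices with probability at most $p_*^s$, where $p_*:=p\bigl(\frac{n-k}{n-1}\bigr)\le p(1-t)+1/n$. Summing over the possible sets $\{w\in\bar L: g(w)\in K\}$ by the binomial theorem, we get
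\[
\PP(A)\le(1-t)^{n-k+1}(1-t+tp_*)^{n-k+1}\le(1-t)^{2(n-k)}\Bigl(1+\frac{kp_*}{n-k}\Bigr)^{n-k}.
\]
Therefore
\begin{equation}\label{PA}
\PP(A)=O(1)\,(1-t)^{2(n-k)}\,e^{kp(1-t)}.
\end{equation}

\subsection{Choices inside the obstacle.}\label{inside}
We replace the $X_u$ by Poisson$(y)$ variables $Z_u$, $u\in L$, independent of one another and of $f,g$. Any fixed $y>0$ gives a valid bound; we take $y=3/2$. Let
\[
F_u:=\bigl\{Z_u+\II\{f(u)\in K\}+\II\{g(u)\in K\}\ge2\bigr\},\qquad F:=\bigcap_{u\in L}F_u.
\]
With $c:=e^{-3/2}$, we have
\begin{equation}\label{defs}
\begin{aligned}
\alpha&:=\PP\bigl(F_u\mid f(u)\in K\bigr)=1-c(1-t),\\
\beta&:=\PP\bigl(F_u\mid f(u)\notin K\bigr)=1-c\bigl(1+\tfrac32(1-t)\bigr),\\
q&:=\PP(F_u)=t\alpha+(1-t)\beta=1-\tfrac c2(1-t)(5-t),\\
\tau&:=\PP\bigl(f(u)\in K\mid F_u\bigr)=t\alpha/q.
\end{aligned}
\end{equation}

Fix $S\subseteq K$, $|S|=s$. Let $D_S$ be the event that every row of $S$ is the first choice of at least two columns of $L$. The triples $(Z_u,f(u),g(u))$, $u\in L$, are independent, and $F_u$ involves only the triple of $u$. So, given $F$, the $k-1$ choices $f(u)$ are still independent, and each of them equals a given row of $K$ with probability $\tau/k$. Since $(k-1)\tau/(k-\tau)\le\tau$, the inequality \eqref{boxes} yields
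\begin{equation}\label{FD}
\PP(F\cap D_S)\le q^{k-1}p(\tau)^s.
\end{equation}
Let $B_S$ be the part of $B$ on which $\{v\in K:g(v)\in\bar L\}=S$. Then
\begin{equation}\label{BS}
\PP(B_S)\le\Bigl(\frac{n-k+1}{n}\Bigr)^{s}\cdot\frac{(2k-s)!\,e^{y(k-1)}}{(ny)^{2k-s}}\cdot\PP(F\cap D_S).
\end{equation}
{\it Explanation.\/} The first factor is the probability that $g(S)\subseteq\bar L$. The other $2k-s$ choices made by the rows of $K$ must fall in $L$. Let $\mathbf b=(b_u)_{u\in L}$ be non-negative integers with sum $2k-s$. The probability that each $u\in L$ receives exactly $b_u$ of these choices is
\[
\frac{(2k-s)!}{n^{2k-s}\prod_u b_u!}=\frac{(2k-s)!\,e^{y(k-1)}}{(ny)^{2k-s}}\;\PP(\mathbf Z=\mathbf b).
\]
The remaining requirements of $B_S$ concern only the choices made by $L$, and they hold with probability $\PP(F\cap D_S\mid\mathbf Z=\mathbf b)$. Summing over $\mathbf b$, and then dropping the restriction on $\sum_u b_u$, we obtain \eqref{BS}.

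\smallskip
Now insert \eqref{FD} into \eqref{BS} and sum over $S$. Since
\[
\binom ks(2k-s)!=\frac{(2k)!}{s!}\prod_{i=0}^{s-1}\frac{k-i}{2k-i}\le\frac{(2k)!}{2^s\,s!},
\]
the sum is dominated by an exponential series:
\[
\PP(B)\le\frac{(2k)!}{(ny)^{2k}}\,(e^yq)^{k-1}\exp\Bigl(\frac y2(n-k+1)p(\tau)\Bigr).
\]
Here $y=3/2$, $q\ge p(3/2)>0$, and $(2k)!=O\bigl(k^{1/2}(2k/e)^{2k}\bigr)$. So
\begin{equation}\label{PB}
\PP(B)=O(k^{1/2})\;t^{2k}\Bigl(\frac{16\,q}{9\sqrt e}\Bigr)^{k}\exp\Bigl(\frac34(n-k)p(\tau)\Bigr).
\end{equation}

\subsection{The exponent.}
We substitute \eqref{PA} and \eqref{PB} into \eqref{first}. Using $\binom n{k-1}\le\frac{2k}n\binom nk$ and $\binom nk t^k(1-t)^{n-k}\le1$, we find that
\begin{equation}\label{Enk}
\begin{gathered}
E_{nk}=O\bigl(n^{-1}k^{3/2}e^{kH(t)}\bigr),\\
H(t):=-\frac12+\log\frac{16\,q}{9}+p(1-t)+\frac34\cdot\frac{1-t}{t}\,p(\tau).
\end{gathered}
\end{equation}
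Let us show that $H(t)\le-0.006$ for $0<t\le1/2$. Write $t=\frac12-\delta$. We bound each of the three non-constant terms by a linear function of $\delta$. The numerical facts needed are
\[
\tfrac29<c<\tfrac9{40},\qquad e^{-1/2}>0.606,\qquad e^{-1}<0.37,\qquad\log\tfrac43<0.288.
\]

First, by \eqref{defs}, $q\le1-\frac19\bigl(\frac94+5\delta\bigr)=\frac34\bigl(1-\frac{20}{27}\delta\bigr)$. Hence
\begin{equation}\label{h1}
\log\frac{16\,q}9\le0.288-0.74\,\delta.
\end{equation}

Second, $p(1/2)=1-\frac32e^{-1/2}$ and $p'\le1/e$. Hence
\begin{equation}\label{h2}
p(1-t)\le0.091+0.37\,\delta.
\end{equation}

Third, for $x\ge0$ we have $(2-x)e^x=\sum_{j\ge0}(2-j)x^j/j!\le2+x$, which rearranges to $p(x)\le x^2/(2+x)$. Also $\frac{\tau}{1-\tau}=\frac{t\alpha}{(1-t)\beta}$ by \eqref{defs}. So
\[
\frac{1-t}t\,p(\tau)=\frac\alpha\beta\cdot\frac{1-\tau}\tau\,p(\tau)\le\frac\alpha\beta\cdot\frac{\tau(1-\tau)}{2+\tau}\le0.102\,\frac\alpha\beta;
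\]
the last step holds because $\tau^2-0.898\,\tau+0.204$ has negative discriminant. By \eqref{defs} again, $\alpha<0.9$ and $\beta=1-c\bigl(\frac74+\frac32\delta\bigr)>0.6(1-\delta)$. As $0\le\delta\le\frac12$, this gives $\alpha/\beta\le\frac32(1+2\delta)$. Hence
\begin{equation}\label{h3}
\frac34\cdot\frac{1-t}t\,p(\tau)\le0.115+0.23\,\delta.
\end{equation}

Adding \eqref{h1}--\eqref{h3}, we get $H(t)\le-0.006-0.14\,\delta$, as required. The function $H$ is continuous on $(0,1)$ and does not depend on $n$. So for large $n$ we have $H(k/n)\le-0.005$ whenever $2\le k\le(n+1)/2$, and \eqref{Enk} gives
\[
\sum_kE_{nk}=O\Bigl(n^{-1}\sum_{k\ge2}k^{3/2}e^{-0.005k}\Bigr)=O(1/n).
\]
This proves {\bf (1)}.\qed

\medskip
{\bf Part 2.\/} Here we follow \cite{KOP}. If $B_{n,1}$ has a perfect matching but is disconnected, then some component consists of $k$ rows and $k$ columns, with $1\le k\le n/2$. Fix a set $U$ of $k$ rows and $k$ columns, and put $t=k/n$. The probability that no first choice crosses between $U$ and its complement is $t^{2k}(1-t)^{2(n-k)}$. In that case $U$ receives exactly $2k$ first choices, so at least $k$ of its $2k$ vertices are not popular. Likewise at least $n-k$ vertices outside $U$ are not popular. The second choices of these vertices must not cross either. Thus $U$ is a component with probability at most $t^{3k}(1-t)^{3(n-k)}\le\binom nk^{-3}$. There are $\binom nk^2$ sets $U$, so by Part 1
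\[
\PP(B_{n,1}\text{ is disconnected})\le O(1/n)+\sum_{1\le k\le n/2}\binom nk^{-1}=O(1/n).
\]
This proves {\bf (2)}.\qed

\section{Sharpness of the error term.}\label{sharp}

Let $T$ count the configurations of two rows and one column such that, in $B_n(2)$, the column is the only neighbor of both rows. If $T>0$, then by \eqref{mono} no $B_{n,m}$ has a perfect matching. We have
\[
\EE[T]=n\binom n2n^{-4}\Bigl(1-\frac2n\Bigr)^{2(n-1)}\sim\frac1{2e^4n}.
\]
Two distinct configurations that occur together either have four distinct rows, or share one row and the column. Hence $\EE[T(T-1)]\le n^6\cdot n^{-8}+n^4\cdot n^{-6}=2n^{-2}$, and
\[
\PP(T>0)\ge\EE[T]-\tfrac12\EE[T(T-1)]=\frac{1+o(1)}{2e^4n}.
\]
So for every $m\ge1$ the probability that $B_{n,m}$ has no perfect matching is of order exactly $1/n$.

\end{document}
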